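\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of non existence and strong ill-posedness\\
for SQG in $C^k$ and $H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
C\'ordoba and Mart\'inez-Zoroa showed that the surface quasi-geostrophic
equation (SQG) in $\R^2$ is strongly ill-posed in $C^k$, $k\geq2$, and in
$H^s$, $\frac32<s\leq2$, and that each of these spaces contains small data
with no solution remaining bounded in the space. We give a short proof of all
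five of their theorems, based on a single wave packet whose error is estimated
in $L^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The SQG equation for a scalar $\theta:\R^2\times[0,T]\to\R$ is
\begin{equation}\label{SQG}
\partial_t\theta+v(\theta)\cdot\nabla\theta=0,\qquad\theta(\cdot,0)=\theta_0.
\end{equation}
Here $v=\nabla^\perp(-\Delta)^{-1/2}$ is the Fourier multiplier with symbol
$i\xi^\perp/|\xi|$, where $\xi^\perp=(-\xi_2,\xi_1)$. Equivalently,
\begin{equation}\label{kernel}
v(\theta)(x)=-\frac1{2\pi}\,P.V.\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^3}\,\theta(y)\,dy .
\end{equation}
The opposite sign convention amounts to replacing $\theta$ by $-\theta$.
Following \cite{CMZ}, a \emph{solution} is a function whose first partial
derivatives exist at every point and satisfy \eqref{SQG} there.

The mathematical study of this geophysical model goes back to Constantin,
Majda and Tabak \cite{CMT}. It is locally well-posed in $H^s$ for $s>2$
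\cite{CMT,Inci} and in $C^{k,\gamma}\cap L^2$ for $k\geq1$, $0<\gamma<1$
\cite{Wu}. Elgindi and Masmoudi \cite{EM} found mild ill-posedness in
$W^{1,\infty}$ near a stationary state. C\'ordoba and Mart\'inez-Zoroa
\cite{CMZ} then proved strong ill-posedness and non existence in $C^k$,
$k\geq2$, and in $H^s$, $\frac32<s\leq2$. The case of $H^2$ was obtained
independently, on the torus, by Jeong and Kim \cite{JK}.

Since then the Sobolev results have been extended to the generalized SQG
equations \cite{CLM}. They have also been sharpened to a continuous loss of
regularity by C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO}, and to a
loss across a fixed gap, for $1<s<2$, by Chen, Miao and Xie \cite{CMX}. Cozzi,
Harrison and Radke \cite{CHR} have treated $W^{k,1}$, $k\geq3$. We do not
address these later results. Our purpose is to give a much shorter proof of
the theorems of \cite{CMZ}, taking from the SQG literature only the classical
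local theory.

\subsection{The main theorems}

The following are theorems 1.1--1.5 of \cite{CMZ}, in some places slightly
strengthened. By a \emph{smooth solution on $[0,T]$} we mean a solution in
$C_c^\infty(\R^2\times[0,T])$.

\begin{theorem}[Strong ill-posedness in $C^k$]\label{T1}
Let $k\geq2$ be an integer and $c_0,M,t_*>0$. There is a smooth solution on
$[0,t_*]$ with $\|\theta_0\|_{C^k}\leq c_0$ and
$\|\theta(t_*)\|_{C^k}\geq Mc_0$.
\end{theorem}

\begin{theorem}[Non existence in $C^k$]\label{T2}
Let $k\geq2$ be an integer and $c_0,t_*>0$. There is
$\theta_0\in C^k\cap H^{k+1/4}$ with $\|\theta_0\|_{C^k}\leq c_0$ whose
solution belongs to $C([0,t_*];H^{k+1/4})$ and satisfies
$\|\theta(t)\|_{C^k}=\infty$ for every $t\in(0,t_*]$.
\end{theorem}

\begin{theorem}[Strong ill-posedness in $H^s$]\label{T3}
Let $\frac32<s\leq2$ and $c_0,M,t_*>0$. There is a smooth solution on
$[0,t_*]$ with $\|\theta_0\|_{H^s}\leq c_0$ and
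$\|\theta(t_*)\|_{H^s}\geq Mc_0$.
\end{theorem}

In these three theorems the solution is the only one in $L^\infty_tH^2_x$ with
its initial datum, by \eqref{L2} below.

\begin{theorem}[Non existence in supercritical $H^s$]\label{T4}
Let $\frac32<s<2$ and $c_0,t_*>0$. There is a solution
$\theta\in C([0,t_*];H^{3/2})$ with $\|\theta_0\|_{H^s}\leq c_0$ and
$\|\theta(t)\|_{H^s}=\infty$ for every $t\in(0,t_*]$. For each
$0<\gamma\leq\frac12$, it is the only solution with datum $\theta_0$ in
$L^\infty_tC^\gamma_x\cap L^\infty_tL^2_x$.
\end{theorem}

\begin{theorem}[Non uniform existence in $H^2$]\label{T5}
Let $c_0>0$. There is $\theta_0$ with $\|\theta_0\|_{H^2}\leq c_0$ such that,
whatever $T>0$ is, \eqref{SQG} has no solution in $L^\infty([0,T];H^2)$.
\end{theorem}

\begin{remark}
In \cite{CMZ}, theorem \ref{T2} is stated with the larger space $H^{k+1/8}$,
and the uniqueness in theorem \ref{T4} is restricted to solutions that also
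lie, at each time, in $H^\sigma$ for some $1<\sigma\leq\frac32$. Our solution
has this last property, but its competitors are not required to.
\end{remark}

\subsection{The strategy of the proof}

To a smooth solution $g$ we add a wave packet
$N^{-s}\re(ae^{iN\varphi})$ with $N$ large. The phase $\varphi$ and the modulus
$|a|$ are carried by the flow of $g$, while the argument of $a$ turns by an
angle $\psi$ that does not depend on $N$. Proposition \ref{packet} says that
the true solution follows this description. All the growth comes from it.

\begin{itemize}
\item In $C^k$, the rotation by $\psi$ turns the uniformly bounded sums
$\sum_{j\leq J}\sin(jy)/j$ into $\sum_{j\leq J}\sin(jy+\psi)/j$, which are of
size $\log J$ at $y=0$.
\item In $H^s$, the norm of the packet is multiplied by roughly
$|\nabla\varphi|^s$, so we only need a small $g$ whose flow stretches a lot.
For $s<2$ a rescaled radial function will do.
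\item For $s=2$ we take odd data and suppose that the flow does not stretch
much. Then $\nabla g$ is bounded, so $g$ cannot blow up. Moreover the strain
at the origin stays comparable to its large initial value, which is a
contradiction.
\end{itemize}
The three non existence theorems follow from one gluing construction.

Many ingredients are borrowed. From \cite{CMZ} we take the use of
pseudo-solutions, the radial backgrounds, the sums above with their
localization at scale $N^{-1/2}$, the averaging that converts an $H^k$ error
bound into a $C^k$ lower bound, and the placing of pieces far apart. The $C^k$
mechanism is the unboundedness on $L^\infty$ of the group generated by the
Hilbert transform, as in \cite{EM}. Obtaining large deformation from odd data
by contradiction, and then adding a fast oscillation, is the scheme of
Bourgain and Li \cite{BL} for the Euler equations. Similar data are used for
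SQG in \cite{CMZ,JK}. Geometric optics is a classical tool in hydrodynamic
stability (see \cite{FS} for SQG), and the angle $\psi$ appears as a Fourier
multiplier in \cite{CHR}. Interpolating between a weak error bound and a crude
strong bound is also a known device, see \cite{HM}. In the gluing we add one
piece at a time, as in \cite{CLM,GXZ}, and we choose its size only after the
previous stability constant is known. This last idea is used in \cite{CHR} to
preserve growth, and by Guo, Xiong and Zhao \cite{GXZ}, following Galeati
\cite{Gal}, to obtain uniqueness for the Euler equations.

The gain lies in what is no longer needed. The kernel expansions of \cite{CMZ}
are replaced by lemma \ref{symbol}. Its three families of pseudo-solutions,
each with a fractional energy estimate for the error, are replaced by one
family and an $L^2$ estimate. No fixed point argument is used to glue, and no
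estimates in sheared coordinates as in \cite{CMX}. In $H^2$ we neither follow
the individual layers of the solution, as \cite{CMZ,JK} do, nor need the
pointwise velocity expansion of \cite{JK}.

Section 2 develops the tools and applies them to $C^k$. Sections 3 and 4 treat
the supercritical and the critical Sobolev spaces.

\subsection{Notation}

We use the norms $\|f\|_{C^k}=\sum_{j\leq k}\|\nabla^jf\|_{L^\infty}$ and
$\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$. The theorems are not affected by
passing to equivalent norms. With this choice, the interpolation inequality
between Sobolev norms holds with constant $1$. An intersection of spaces
carries the sum of the norms. A bound in which time does not appear holds
uniformly on the time interval considered. The flow of a smooth solution $g$
is defined by
\[
\partial_t\Phi_t=v(g(t))\circ\Phi_t,\qquad\Phi_0(x)=x.
\]
It preserves area, and the derivatives of $\Phi_t^{\pm1}$ of each positive
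order are bounded on $\R^2\times[0,T]$. Polar coordinates are $(r,\alpha)$,
with orthonormal frame $e_r,e_\alpha$.

\subsection{Local theory}

We use the following classical facts; see \cite{CMT}, and \cite{KP,Inci} for
non-integer exponents.
\begin{itemize}
\item[(A)] If $\sigma>2$ and $\theta_0\in H^\sigma$, there is a unique solution
in $C([0,T];H^\sigma)$ with $T=c_\sigma/\|\theta_0\|_{H^\sigma}$.
\item[(B)] A datum in $C_c^\infty$ has a smooth solution, which continues as a
smooth solution for as long as $\|\nabla\theta(t)\|_{L^\infty}$ stays bounded.
\item[(C)] For each integer $m\geq3$, smooth solutions satisfy
\[
\frac{d}{dt}\|\theta\|_{H^m}\leq
C_m\big(\|\nabla\theta\|_{L^\infty}+\|\nabla v(\theta)\|_{L^\infty}\big)\|\theta\|_{H^m}.
\]
\end{itemize}

\section{Ill-posedness and non existence in $C^k$}

\subsection{Two estimates for the velocity}

Let $0<\gamma<1$ and $0<\eta\leq1$. Split \eqref{kernel} at $|x-y|=\eta$ and
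$|x-y|=1/\eta$. Using the oddness of the kernel in the inner region and
Cauchy--Schwarz in the outer one, we get
\begin{equation}\label{log}
\|v(f)\|_{L^\infty}\leq C_\gamma\Big(\|f\|_{L^\infty}\log\frac1\eta
+\eta^\gamma\|f\|_{C^\gamma\cap L^2}\Big).
\end{equation}
The second estimate says that $v$ acts on a fast oscillation by
multiplication.

\begin{lemma}\label{symbol}
Let $\varphi:\R^2\to\R$ be smooth, with $K^{-1}\leq|\nabla\varphi|\leq K$ and
$|\nabla^2\varphi|\leq K$. If $a\in H^1$ is complex valued, $N\geq1$ and
$f=ae^{iN\varphi}$, then
\[
\Big\|v(f)-i\frac{\nabla^\perp\varphi}{|\nabla\varphi|}f\Big\|_{L^2}
\leq\frac{C_K}N\|a\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Write a symbol $q\in C_c^\infty(\R^2)$ as
$q(\xi)=\int\kappa(z)e^{iz\cdot\xi}dz$ with $\kappa$ a Schwartz function. The
multiplier with symbol $q(\xi/N)$ is then
$q(D/N)f(x)=\int\kappa(z)f(x+z/N)\,dz$. By Taylor's formula for $\varphi$,
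\[
|f(x+z/N)-e^{iz\cdot\nabla\varphi(x)}f(x)|
\leq|a(x+z/N)-a(x)|+\frac{K|z|^2}N|a(x)|.
\]
The right side has $L^2_x$ norm at most $N^{-1}(|z|+K|z|^2)\|a\|_{H^1}$.
Integrating against $|\kappa|$,
\begin{equation}\label{q}
\|q(D/N)f-q(\nabla\varphi)f\|_{L^2}\leq C_{q,K}N^{-1}\|a\|_{H^1}.
\end{equation}
Take $q_0\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on
$K^{-1}\leq|\xi|\leq K$, and $q_1=iq_0\,\xi^\perp/|\xi|$. Then
\[
v(f)=q_1(D/N)f+v\big(f-q_0(D/N)f\big).
\]
Since $v$ is bounded on $L^2$, the lemma follows from \eqref{q} for $q_0$ and
$q_1$.
\end{proof}

\subsection{Wave packets as pseudo-solutions}

Any real $\bar\theta\in C_c^\infty(\R^2\times[0,T])$ is a
\emph{pseudo-solution} with source
$F=\partial_t\bar\theta+v(\bar\theta)\cdot\nabla\bar\theta$. If $\theta$ is a
solution, the difference $\rho=\theta-\bar\theta$ satisfies
\begin{equation}\label{diff}
\partial_t\rho+v(\theta)\cdot\nabla\rho=-v(\rho)\cdot\nabla\bar\theta-F.
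\end{equation}
Suppose that $\theta\in L^\infty([0,T];H^2)$. Then
$\partial_t\theta\in L^\infty_tL^2_x$. An everywhere differentiable function
of $t$ with integrable derivative is absolutely continuous, so $\theta$ is
Lipschitz in time with values in $L^2$. In particular its $H^2$ bound holds at
every time, and we may test \eqref{diff} with $\rho$. The transport term drops
out, and if $\|\nabla\bar\theta\|_{L^\infty}\leq L$ we obtain
\begin{equation}\label{L2}
\|\rho(t)\|_{L^2}\leq e^{Lt}\Big(\|\rho(0)\|_{L^2}+\int_0^t\|F\|_{L^2}\,d\tau\Big).
\end{equation}
The same holds if $\theta\in L^\infty_tH^2_x$ solves \eqref{SQG} only in the
sense of distributions. This is the only energy estimate that we perform on a
difference.

\begin{lemma}\label{stability}
Given $B,T>0$ and an integer $m\geq3$, there are $C,\delta>0$ with the
following property. Let $\bar\theta$ be a pseudo-solution on $[0,T]$ with
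\[
\|\nabla\bar\theta\|_{L^\infty}+\|\nabla v(\bar\theta)\|_{L^\infty}\leq B,\quad
\|F\|_{L^2}\leq E_0,\quad\|\bar\theta\|_{H^m}\leq E_1,\quad
E_0^{1-\frac2m}E_1^{\frac2m}\leq\delta .
\]
Then the solution $\theta$ with datum $\bar\theta(0)$ is smooth on $[0,T]$,
and
\[
\|\theta-\bar\theta\|_{H^\sigma}\leq CE_0^{1-\frac\sigma m}E_1^{\frac\sigma m}
\qquad\text{for }0\leq\sigma\leq m.
\]
\end{lemma}

\begin{proof}
Let $\rho=\theta-\bar\theta$. Consider an interval $[0,T']\subset[0,T]$ on
which $\theta$ is smooth and
$Y:=\|\nabla\rho\|_{L^\infty}+\|\nabla v(\rho)\|_{L^\infty}\leq1$. There (C)
gives $\|\theta\|_{H^m}\leq CE_1$, hence $\|\rho\|_{H^m}\leq CE_1$, while
\eqref{L2} gives $\|\rho\|_{L^2}\leq CE_0$. The claimed bound on $[0,T']$
follows by interpolation. Moreover, splitting the integral at
$|\xi|=R=(E_1/E_0)^{1/m}$,
\[
Y\leq C\int|\xi||\hat\rho(\xi)|\,d\xi\leq C(R^2E_0+R^{2-m}E_1)\leq C\delta .
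\]
For small $\delta$ this improves $Y\leq1$ to $Y\leq\frac12$. Since $Y(0)=0$,
continuity and (B) allow us to take $T'=T$.
\end{proof}

We now define the wave packet. Fix a smooth solution $g$ on $[0,T]$ with flow
$\Phi_t$, a point $x_0$, a unit vector $\omega$, an exponent $s>\frac32$ and a
trigonometric polynomial $h(y)=\sum_{j=1}^Jh_je^{ijy}$ with positive
frequencies. Fix also $\chi\in C_c^\infty(\R^2;[0,1])$ equal to $1$ on the unit
ball. Define the phase $\varphi$, the wave vector $p$ and the angle $\psi$ by
\begin{gather*}
\varphi(\Phi_t(x),t)=\omega\cdot x,\qquad
p(x,t)=(\nabla\varphi)(\Phi_t(x),t)=D\Phi_t(x)^{-\top}\omega,\\
\psi(x,t)=-\int_0^t\frac{p(x,\tau)^\perp}{|p(x,\tau)|}\cdot(\nabla g)(\Phi_\tau(x),\tau)\,d\tau .
\end{gather*}
For a frequency $N\geq1$ and a width $\ell\in[N^{-1/2},1]$, set
\[
a(\Phi_t(x),t)=\chi\Big(\frac{x-x_0}\ell\Big)e^{i\psi(x,t)},\qquad
W=N^{-s}a\,h(N\varphi),\qquad w=\re W.
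\]
In estimates for the packet, constants may depend on everything that has been
fixed, but not on $N$, $\ell$ or $t$. The support of $a$ has area at most
$C\ell^2$, and $|\nabla^ja|\leq C_j\ell^{-j}$. Hence, for integers $j\geq0$
and (by interpolation) real $\sigma\geq0$,
\begin{equation}\label{sizes}
\|a\|_{H^1}\leq C,\qquad\|w\|_{C^j}\leq C_jN^{j-s},\qquad
\|w\|_{H^\sigma}\leq C_\sigma\ell N^{\sigma-s}.
\end{equation}

\begin{proposition}\label{packet}
For $N$ large, the solution $\theta$ with datum $g(0)+w(0)$ is smooth on
$[0,T]$, and
\[
\|\theta-g-w\|_{H^s}\leq C\ell N^{-1/4}.
\]
\end{proposition}

\begin{proof}
The definitions of $\varphi$ and $\psi$ give
\[
\partial_tW+v(g)\cdot\nabla W
=-i\Big(\frac{\nabla^\perp\varphi}{|\nabla\varphi|}\cdot\nabla g\Big)W.
\]
Since $v$ commutes with taking real parts, $\bar\theta=g+w$ has source
\[
F=\re\Big(v(W)-i\frac{\nabla^\perp\varphi}{|\nabla\varphi|}W\Big)\cdot\nabla g
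+v(w)\cdot\nabla w .
\]
Apply lemma \ref{symbol} to the first term, at the frequencies
$N,2N,\dots,JN$, and bound the second by
$\|w\|_{L^2}\|\nabla w\|_{L^\infty}$. As $\ell\geq N^{-1/2}$ and $s>\frac32$,
\[
\|F\|_{L^2}\leq C(N^{-s-1}+\ell N^{1-2s})\leq C\ell N^{-s-\frac12}=:E_0 .
\]
By \eqref{log} with $\eta=1$ and \eqref{sizes},
\[
\|\nabla w\|_{L^\infty}+\|\nabla v(w)\|_{L^\infty}
\leq C\|\nabla w\|_{C^{1/2}\cap L^2}\leq CN^{\frac32-s},
\]
so the constant $B$ of lemma \ref{stability} can be taken independent of $N$.
Fix an integer $m\geq2s$ with $\frac1m<s-\frac32$. Then
$\|\bar\theta\|_{H^m}\leq C\ell N^{m-s}=:E_1$, and
\[
E_0^{1-\frac\sigma m}E_1^{\frac\sigma m}=C\ell N^{\sigma-s-\frac12+\frac\sigma{2m}}.
\]
The exponent is negative for $\sigma=2$ and at most $-\frac14$ for $\sigma=s$.
Lemma \ref{stability} concludes the proof.
\end{proof}

For radial backgrounds, $p$ and $\psi$ are explicit. If $g(x)=f(|x|)$ with
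$f\in C_c^\infty((0,\infty))$, then $v(g)=\Omega(|x|)x^\perp$ with $\Omega$
smooth on $(0,\infty)$, and $g$ is a stationary solution. Take $x_0=(r_0,0)$,
$r_0>0$, and $\omega=(0,1)$. Then $\varphi=r\sin(\alpha-t\Omega(r))$, so
$p(x_0,t)=e_\alpha-tr_0\Omega'(r_0)e_r$ in the polar frame at $\Phi_t(x_0)$.
Since $\nabla g=f'(r)e_r$ and $e_\alpha^\perp=-e_r$,
\begin{equation}\label{radial}
|p(x_0,t)|^2=1+\big(tr_0\Omega'(r_0)\big)^2,\qquad
\psi(x_0,t)=f'(r_0)\int_0^t\frac{d\tau}{|p(x_0,\tau)|}.
\end{equation}

\subsection{Strong ill-posedness in $C^k$}

Theorem \ref{T1} follows from the next proposition, with $T=t_*$ and $\eps$
small.

\begin{proposition}\label{blockC}
Let $k\geq2$ be an integer and $0<\eps<T$. There is a smooth solution on
$[0,T]$ with
\[
\|\theta(0)\|_{C^k\cap H^{k+1/4}}\leq\eps,\qquad
\|\theta(t)\|_{C^k}\geq1/\eps\quad\text{for all }t\in[\eps,T].
\]
\end{proposition}

\begin{proof}
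Take a radial background as above with $r_0=1$, $0<Tf'(1)<\pi$ and
$\|g\|_{C^k\cap H^{k+1/4}}\leq\eps/2$. By \eqref{radial}, $|p(x_0,t)|\geq1$
and $0<\psi(x_0,t)<\pi$ on $[\eps,T]$, so $\sin\psi(x_0,t)$ has a positive
minimum on this interval. Define $h$ by
\[
h^{(k)}(y)=-i\beta\sum_{j=1}^J\frac{e^{ijy}}j .
\]
Then
\[
\re h^{(k)}(y)=\beta\sum_{j=1}^J\frac{\sin jy}j,\qquad
\re\big(e^{i\psi}h^{(k)}(0)\big)=\beta\sin\psi\sum_{j=1}^J\frac1j .
\]
The sums $\sum_{j\leq J}\sin(jy)/j$ are bounded uniformly in $J$ and $y$
\cite{Zyg}, so we can fix $\beta>0$ with $|\re h^{(k)}|\leq\eps/4$ for every
$J$. Let $Q=\eps^{-1}+\eps$, and fix $J$ so large that the second expression,
with $\psi=\psi(x_0,t)$, exceeds $Q$ for all $t\in[\eps,T]$. By uniform
continuity there is $d>0$ such that, for these $t$,
\begin{equation}\label{large}
\re\big(e^{i\psi(x,t)}h^{(k)}(y)\big)\,|p(x,t)|^k\geq Q
\qquad\text{if }|x-x_0|\leq d,\quad\dist(y,2\pi\mathbb Z)\leq d .
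\end{equation}

Let $\theta$ be given by proposition \ref{packet} with $s=k$ and
$\ell=N^{-1/2}$. A derivative that does not fall on $h(N\varphi)$ costs at
most $CN^{1/2}$ instead of $N$. Therefore, uniformly in space and time,
\begin{equation}\label{top}
\nabla^kw=\re\big(a\,h^{(k)}(N\varphi)\big)(\nabla\varphi)^{\otimes k}+O(N^{-1/2}).
\end{equation}
At $t=0$ we have $0\leq a\leq1$ and $|\nabla\varphi|=1$. So \eqref{top} and
\eqref{sizes} give
$\|w(0)\|_{C^k\cap H^{k+1/4}}\leq\eps/4+CN^{-1/4}$, which proves the bound on
the datum for large $N$.

Since $\ell\to0$ and $N\ell\to\infty$, for large $N$ the set
\[
S=\{x:\ |x-x_0|\leq\ell,\ \dist(Nx_2,2\pi\mathbb Z)\leq d\}
\]
lies in $\{|x-x_0|\leq d\}$ and has area at least $c\ell^2$, with $c>0$
independent of $N$. Let $t\in[\eps,T]$. By \eqref{large} and \eqref{top},
$|\nabla^kw|\geq Q-CN^{-1/2}$ on $\Phi_t(S)$. This set has the same area as
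$S$, and $\|\nabla^k(\theta-g-w)\|_{L^2}\leq C\ell N^{-1/4}$. So it contains a
point where $|\nabla^k(\theta-g-w)|\leq CN^{-1/4}$. At that point
$|\nabla^k\theta|\geq Q-\eps/2-CN^{-1/4}$, which exceeds $1/\eps$ for large
$N$.
\end{proof}

\subsection{Gluing and non existence in $C^k$}\label{gluing}

\begin{lemma}\label{two}
Let $g$ and $b$ be smooth solutions on $[0,T]$, and let $m\geq3$ be an
integer. For $|y|$ large, the solution with datum $g(0)+b(\cdot-y,0)$ is
smooth on $[0,T]$. Its distance to $g+b(\cdot-y,\cdot)$ in $C([0,T];H^m)$
tends to zero as $|y|\to\infty$.
\end{lemma}

\begin{proof}
Write $b^y$ for the translate. The source of $g+b^y$ is
$v(g)\cdot\nabla b^y+v(b^y)\cdot\nabla g$, which is $O(|y|^{-2})$ in $L^2$ by
\eqref{kernel}. Apply lemma \ref{stability} with $m+1$ in place of $m$, taking
$B$ and $E_1$ independent of $y$.
\end{proof}

The following construction will be used three times. Let $X$ be
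$C^k\cap H^{k+1/4}$ or $H^s$ with $s>\frac32$. Fix $c_0>0$, an integer
$m\geq3$ and times $T_1\geq T_2\geq\dots>0$. Suppose that for all $0<\eps<T$
we have selected a smooth solution on $[0,T]$ whose datum has norm at most
$\eps$ in $X$. We call it the \emph{block} for $(\eps,T)$.

Start with $\theta^0=0$ and $\eps_1=\frac12\min\{c_0,T_1\}$. At step $n\geq1$,
let $b_n$ be a translate of the block for $(\eps_n,T_n)$, and let $B_n$ be a
ball that contains its support at all times. We translate so far that $B_n$ is
at distance at least $2n$ from the origin and from the previous balls, and
that lemma \ref{two} provides a smooth solution
\[
\theta^n=\theta^{n-1}+b_n+\rho_n\quad\text{on }[0,T_n],\qquad
\rho_n(0)=0,\qquad\|\rho_n\|_{H^m}\leq2^{-n}.
\]
Only then do we choose the size of the next block:
\[
L_n=1+\sup_{[0,T_n]}\big(\|\nabla\theta^n\|_{L^\infty}+\|\theta^n\|_{H^4}\big),\qquad
\eps_{n+1}=\tfrac12\min\big\{\eps_n,\,T_{n+1},\,\exp(-e^{nL_n})\big\}.
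\]
The datum $\theta_0=\sum_nb_n(0)$ then satisfies
\begin{equation}\label{tail}
\|\theta_0\|_X\leq c_0,\qquad\|\theta_0-\theta^n(0)\|_X\leq\exp(-e^{nL_n}).
\end{equation}

\begin{lemma}\label{limit}
If $T_n=T$ for all $n$, then $\theta^n$ converges in $C([0,T];L^2)$ to a
continuously differentiable solution with datum $\theta_0$, namely
\[
\theta=\sum_nb_n+\rho,\qquad\text{where }\rho=\sum_n\rho_n,\quad\|\rho\|_{H^m}\leq1 .
\]
\end{lemma}

\begin{proof}
Convergence in $L^2$ follows from
$\|b_n(t)\|_{L^2}=\|b_n(0)\|_{L^2}\leq\eps_n$. The series $\sum\rho_n$,
$\sum\nabla\rho_n$ and $\sum v(\rho_n)$ converge uniformly, because $m\geq3$.
On a given bounded set we have, for all large $n$, that $b_n=0$ and
$|v(b_n)|\leq C\eps_n$, by \eqref{kernel} and Cauchy--Schwarz. Thus
$\theta^n$, $\nabla\theta^n$ and $v(\theta^n)$ converge locally uniformly. By
the equation so does $\partial_t\theta^n$, and we can pass to the limit in
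\eqref{SQG}.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
Decreasing $c_0$, we may assume by (A) that every datum of norm at most $c_0$
in $H^{k+1/4}$ has a solution in $C([0,t_*];H^{k+1/4})$. Glue the blocks of
proposition \ref{blockC}, with $X=C^k\cap H^{k+1/4}$, $m=k+2$ and $T_n=t_*$.
Let $\tilde\theta\in C([0,t_*];H^{k+1/4})$ be the solution with datum
$\theta_0$. By \eqref{L2}, \eqref{tail} and $L_n\geq1$,
\[
\|\tilde\theta-\theta^n\|_{L^2}\leq\exp(L_nt_*-e^{nL_n})\to0 .
\]
So $\tilde\theta$ is the solution $\theta$ of lemma \ref{limit}. On $B_n$ we
have $\theta=b_n+\rho$, and $\|\rho\|_{C^k}\leq C$ by Sobolev embedding. Given
$t\in(0,t_*]$, it follows that $\|\theta(t)\|_{C^k}\geq\eps_n^{-1}-C$ whenever
$\eps_n\leq t$. Hence $\|\theta(t)\|_{C^k}=\infty$.
\end{proof}

\section{Ill-posedness and non existence in supercritical Sobolev spaces}

\subsection{Wave packets in $H^s$}

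The next lemma converts stretching by the flow into growth of the norm. It
includes the case $s=2$, for use in section 4.

\begin{lemma}\label{growth}
Let $\frac32<s\leq2$, $\eps>0$ and $K\geq2$. Let $g$ be a smooth solution on
$[0,T]$ and $I\subset[0,T]$ a compact set. Suppose that, for some $x_0$ and
some unit vector $\omega$, we have $|p(x_0,t)|>K$ for all $t\in I$. Then there
is a smooth solution $\theta$ on $[0,T]$ with
\[
\|\theta(0)-g(0)\|_{H^s}\leq\eps,\qquad
\sup_{[0,T]}\|\theta-g\|_{H^{3/2}}\leq\eps,\qquad
\inf_{t\in I}\|\theta(t)\|_{H^s}\geq\frac{\eps K}5 .
\]
\end{lemma}

\begin{proof}
Fix $\ell$ so small that $|p(x,t)|\geq K$ for $t\in I$ and $x$ in the support
of $a_0=\chi((\cdot-x_0)/\ell)$. Take $h(y)=\beta e^{iy}$ with
$\beta\|a_0\|_{L^2}=\eps/2$, and let $N\to\infty$ in proposition \ref{packet}.
Then $\theta-g-w\to0$ in $H^s$, and $w\to0$ in $H^{3/2}$ by \eqref{sizes},
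uniformly in time. This gives the second bound. The first follows by
interpolation between
\[
\|w(t)\|_{L^2}\leq\tfrac\eps2N^{-s}\qquad\text{and}\qquad
\|w(0)\|_{H^2}\leq\big(\tfrac\eps2+o(1)\big)N^{2-s}.
\]

For the third, note that
$N^{s-1}\nabla w=-\beta\im(ae^{iN\varphi})\nabla\varphi+O(N^{-1})$ in $L^2$.
Changing variables by $\Phi_t$, we find that, uniformly for $t\in I$,
\[
N^{2s-2}\|\nabla w\|_{L^2}^2
\geq\beta^2K^2\int a_0^2\sin^2(N\omega\cdot x+\psi)\,dx-o(1)
=\frac{\eps^2K^2}8-o(1).
\]
Here we wrote $\sin^2y=\frac12-\frac12\cos2y$ and integrated the oscillating
part by parts. So $\|w\|_{H^1}\geq\frac14\eps KN^{1-s}$ for large $N$. By
interpolation again,
\[
\|w\|_{H^s}\geq\|w\|_{H^1}^s\|w\|_{L^2}^{1-s}
\geq\frac\eps2\Big(\frac K2\Big)^s\geq\frac{\eps K}4 .
\]
Finally $|\langle g,w\rangle_{H^s}|\leq\|g\|_{H^{2s}}\|w\|_{L^2}\to0$, so
$\|g+w\|_{H^s}\geq\eps K/4-o(1)$.
\end{proof}

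\subsection{Strong ill-posedness for $s<2$}

The case $s<2$ of theorem \ref{T3} is contained in the following.

\begin{proposition}\label{blockS}
Let $\frac32<s<2$ and $0<\eps<T$. There is a smooth solution on $[0,T]$ with
\[
\|\theta(0)\|_{H^s}\leq\eps,\qquad\sup_{[0,T]}\|\theta\|_{H^{3/2}}\leq\eps,\qquad
\|\theta(t)\|_{H^s}\geq1/\eps\quad\text{for all }t\in[\eps,T].
\]
\end{proposition}

\begin{proof}
Take any nonzero radial background $g$. Its angular velocity $\Omega$ is not
constant, because $v(g)$ is a nonzero element of $L^2$. Choose $r_0>0$ with
$\Omega'(r_0)\neq0$. For $\lambda\geq1$, the radial function
$g_\lambda(x)=\lambda^{-s/2}g(\lambda x)$ has angular velocity
$\lambda^{1-s/2}\Omega(\lambda r)$. By scaling, and by \eqref{radial} for
$g_\lambda$ at $x_0=(r_0/\lambda,0)$,
\[
\|g_\lambda\|_{H^s}\leq\lambda^{\frac s2-1}\|g\|_{H^s},\qquad
|p(x_0,t)|\geq\eps\lambda^{1-\frac s2}r_0|\Omega'(r_0)|\quad\text{for }t\geq\eps.
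\]
As $\lambda\to\infty$, the first bound tends to zero and the second to
infinity. Apply lemma \ref{growth} to $g_\lambda$ for a large $\lambda$, with
$I=[\eps,T]$ and $\eps/2$ in place of $\eps$.
\end{proof}

\subsection{Non existence for $s<2$}

The competitors in theorem \ref{T4} may be too rough for \eqref{L2}. We
compare them with smooth solutions by the maximum principle and an Osgood
argument.

\begin{lemma}\label{sup}
Let $0<\gamma<1$. Let $\theta$ be a solution and $\bar\theta$ a smooth
solution on $[0,T]$, with $\|\nabla\bar\theta\|_{L^\infty}\leq L$. Suppose that
$\rho=\theta-\bar\theta$ satisfies $\|\rho(t)\|_{C^\gamma\cap L^2}\leq A/e$ for
almost every $t$, and that $\|\rho(0)\|_{L^\infty}\leq Ae^{-R}$ with $R\geq1$.
Then
\[
\|\rho(t)\|_{L^\infty}\leq A\exp\big(-Re^{-C_\gamma Lt}\big)
\qquad\text{for all }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Since $\rho(x,\cdot)$ is continuous for each $x$, the bound in
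$C^\gamma\cap L^2$ holds at every time (use Fatou's lemma for the $L^2$ part),
and $\rho$ is jointly continuous. By \eqref{log}, $V=\sup|v(\theta)|$ is
finite. Set
\[
\mu(t)=\max\Big\{Ae^{-R},\ \sup_{\tau\leq t}\|\rho(\tau)\|_{L^\infty}\Big\}\leq A/e .
\]
Fix $t_1<t_2$. By \eqref{diff} with $F=0$ and \eqref{log} with
$\eta^\gamma=\mu(t_2)/A$,
\begin{equation}\label{Gamma}
|\partial_t\rho+v(\theta)\cdot\nabla\rho|
\leq\Gamma:=C_\gamma L\,\mu(t_2)\log\frac A{\mu(t_2)}
\qquad\text{on }\R^2\times[t_1,t_2].
\end{equation}
For $\nu>0$ and either sign, the function
\[
\pm\rho(x,t)-\big(\Gamma+\nu(1+V)\big)t-\nu\sqrt{1+|x|^2}
\]
attains its maximum on $\R^2\times[t_1,t_2]$. At a maximum point with $t>t_1$
we would have $\pm\partial_t\rho\geq\Gamma+\nu(1+V)$ and
$|\nabla\rho|\leq\nu$, contrary to \eqref{Gamma}. So the maximum is attained
at $t=t_1$, and letting $\nu\to0$ gives
$\mu(t_2)-\mu(t_1)\leq\Gamma\,(t_2-t_1)$. As $\Gamma\leq C_\gamma LA$, the
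function $\mu$ is Lipschitz, and $\mu'\leq C_\gamma L\mu\log(A/\mu)$ almost
everywhere. Integrating, $\log(A/\mu(t))\geq Re^{-C_\gamma Lt}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T4}]
Glue the blocks of proposition \ref{blockS} as in subsection \ref{gluing},
with $X=H^s$, $m=3$ and $T_n=t_*$. Let $\theta=\sum b_n+\rho$ be the solution
of lemma \ref{limit}. Since $\|b_n\|_{H^{3/2}}\leq\eps_n$, we have
$\theta^n\to\theta$ in $C([0,t_*];H^{3/2})$. In particular $\theta$ and the
$\theta^n$ are uniformly bounded in $C^{1/2}\cap L^2$.

The balls $B_n$ are at mutual distance at least $2$, so there are cutoffs
$\chi_n$, bounded in $C^2$ uniformly in $n$, equal to $1$ on $B_n$ and to $0$
on the other balls. Multiplication by $\chi_n$ is uniformly bounded on $L^2$
and on $H^2$, hence on $H^s$. Let $t\in(0,t_*]$. Since
$b_n=\chi_n(\theta-\rho)$, for all large $n$ we have
\[
\eps_n^{-1}\leq\|b_n(t)\|_{H^s}\leq C\big(\|\theta(t)\|_{H^s}+1\big).
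\]
Therefore $\|\theta(t)\|_{H^s}=\infty$.

Now let $\tilde\theta\in L^\infty_tC^\gamma_x\cap L^\infty_tL^2_x$ be any
solution with datum $\theta_0$, where $0<\gamma\leq\frac12$. By \eqref{tail}
and the embedding $H^s\subset L^\infty$, lemma \ref{sup} applies to
$\tilde\theta$ and $\theta^n$, with $L=L_n$, $R=e^{nL_n}$ and $A$ independent
of $n$. It gives
\[
\|\tilde\theta-\theta^n\|_{L^\infty}\leq A\exp\big(-e^{(n-C_\gamma t_*)L_n}\big)\to0,
\]
so $\tilde\theta=\theta$.
\end{proof}

\section{Ill-posedness in the critical Sobolev space $H^2$}

It remains to find a background that is small in $H^2$ and whose flow
stretches a lot. In this section $|\cdot|$ denotes the operator norm of a
matrix. Since $D\Phi_t$ is a $2\times2$ matrix of determinant one, it has the
same norm as its inverse.

\begin{lemma}\label{deformation}
Let $\eps,T>0$ and $K\geq2$. There are a smooth solution $g$ on $[0,T]$ and a
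point $x_0$ such that $\|g(0)\|_{H^2}\leq\eps$ and $|D\Phi_T(x_0)|>K$.
\end{lemma}

\begin{proof}
If $f\in C_c^\infty$ vanishes near the origin, differentiating \eqref{kernel}
gives
\[
\partial_2v_2(f)(0)=\mathcal I(f):=\frac3{2\pi}\int\frac{y_1y_2}{|y|^5}f(y)\,dy .
\]
Let $G(x)=x_1x_2\zeta(|x|)$, where $0\leq\zeta\in C_c^\infty((1,2))$ is
normalized by $\|G\|_{H^2}=\eps/2$. Then $\mathcal I(G)>0$. Set
\[
g_0(x)=\sum_{j=1}^J\frac{2^{-j}G(2^jx)}j .
\]
The rescaling $G\mapsto2^{-j}G(2^j\cdot)$ preserves $\mathcal I$ and does not
increase the $H^2$ norm, and the terms have disjoint supports. Hence
$\|g_0\|_{H^2}\leq\eps$ for every $J$, while
$\mathcal I(g_0)=\mathcal I(G)\sum_{j\leq J}1/j$. Fix $J$ so large that
\[
\exp\big(TK^{-7}\mathcal I(g_0)\big)>K.
\]

Let $g$ be the smooth solution with datum $g_0$. By uniqueness it is odd in
$x_1$ and in $x_2$, so $v_i(g)$ vanishes on $\{x_i=0\}$. Thus
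$\Phi_t=(\Phi_t^1,\Phi_t^2)$ fixes the origin and maps each axis and each
quadrant onto itself. In particular $g(t)$ vanishes near the origin.

Suppose that $|D\Phi_t|\leq K$ on $\R^2$ for every $t\leq T$ in the lifespan
of $g$. Then $\Phi_t$ and $\Phi_t^{-1}$ are $K$-Lipschitz. Since
$g(t)=g_0\circ\Phi_t^{-1}$, we get
$\|\nabla g(t)\|_{L^\infty}\leq K\|\nabla g_0\|_{L^\infty}$, and by (B) the
solution is smooth on all of $[0,T]$. Comparing distances to the axes and to
the origin,
\[
|\Phi_t^i(y)|\geq K^{-1}|y_i|,\qquad|\Phi_t(y)|\leq K|y| .
\]
Both $\Phi^1_t(y)\Phi^2_t(y)g_0(y)$ and $y_1y_2g_0(y)$ are nonnegative, so
\[
\mathcal I(g(t))=\frac3{2\pi}\int\frac{\Phi_t^1(y)\Phi_t^2(y)}{|\Phi_t(y)|^5}\,g_0(y)\,dy
\geq K^{-7}\mathcal I(g_0).
\]
Differentiating the flow equation at the origin, where $\partial_1v_2=0$, we
find
\[
\partial_2\Phi_T^2(0)=\exp\int_0^T\mathcal I(g(t))\,dt
\geq\exp\big(TK^{-7}\mathcal I(g_0)\big)>K,
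\]
which is a contradiction.

So there are $t_1\in(0,T]$ and $x_0$ such that $g$ is smooth on $[0,t_1]$ and
$|D\Phi_{t_1}(x_0)|>K$. With $\lambda=t_1/T\leq1$, the solution
$\lambda g(x,\lambda t)$ has flow $\Phi_{\lambda t}$, and it has the required
properties.
\end{proof}

We can now complete the proof of theorem \ref{T3}.

\begin{proposition}\label{block2}
Let $\eps,T>0$. There is a smooth solution on $[0,T]$ with
$\|\theta(0)\|_{H^2}\leq\eps$ and $\|\theta(T)\|_{H^2}\geq1/\eps$.
\end{proposition}

\begin{proof}
Apply lemma \ref{deformation} with $\eps/2$ and $K=2+10\eps^{-2}$. Since
$|D\Phi_T(x_0)^{-\top}|>K$, some unit vector $\omega$ gives $|p(x_0,T)|>K$.
Now apply lemma \ref{growth} with $s=2$, $I=\{T\}$ and $\eps/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T5}]
Glue the blocks of proposition \ref{block2} as in subsection \ref{gluing},
with $X=H^2$, $m=3$ and $T_n=1/n$. Let $f_n=\theta^n(T_n)$. The blocks have
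disjoint supports, so they are orthogonal in $H^2$, and
\[
\|f_n\|_{H^2}\geq\|b_n(T_n)\|_{H^2}-1\geq\eps_n^{-1}-1\to\infty .
\]
Suppose that $\theta$ is a solution with datum $\theta_0$ and norm $P<\infty$
in $L^\infty([0,T];H^2)$. For $T_n<T$, estimates \eqref{L2} and \eqref{tail}
give $\|f_n-\theta(T_n)\|_{L^2}\leq\exp(L_n-e^{nL_n})$. Since
$\|f_n\|_{H^4}\leq L_n$,
\[
\|f_n\|_{H^2}^2
=\langle f_n,\theta(T_n)\rangle_{H^2}+\langle f_n,f_n-\theta(T_n)\rangle_{H^2}
\leq P\|f_n\|_{H^2}+L_n\exp(L_n-e^{nL_n}).
\]
The last term tends to zero. So $\|f_n\|_{H^2}$ is bounded, which is a
contradiction.
\end{proof}

\end{document}
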